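\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\gC}{\mathfrak C}
\newcommand{\gm}{\mathfrak m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Strong asymptotics near the Landau levels]{Strong eigenvalue asymptotics for Landau Hamiltonians with local and non-local potentials}
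\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_0$ be the Landau Hamiltonian, and let $W\ge0$ be a local or non-local potential whose effective symbol $\zeta$ at the Landau level $\Lambda_q$ has compact support. The distance from $\Lambda_q$ to the $k$th adjoining eigenvalue of $H_0\pm W$ has been known up to a factor $e^{o(k)}$. We determine it up to a factor $1+o(1)$, for all coupling constants outside a discrete set, in terms of the norm of one orthogonal polynomial. If $\zeta$ behaves like a power of the distance to the boundary of a Lipschitz domain, the answer is explicit. It involves the capacity of the domain, the variance of its equilibrium measure, and a geometric mean over the boundary. For such $\zeta$ the logarithm of the distance is found up to $\cO(\ln k)$ at every coupling constant. An example shows that the exceptional set cannot be removed from the strong asymptotics.
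\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Fix $b>0$, and let
$$
H_0=\Big(-i\frac{\partial}{\partial x}+\frac{by}{2}\Big)^2+\Big(-i\frac{\partial}{\partial y}-\frac{bx}{2}\Big)^2
$$
be the Landau Hamiltonian in $L^2(\R^2)$. Its spectrum is formed by the Landau levels $\Lambda_q=b(2q+1)$, $q\in\Z_+=\{0,1,\dots\}$, whose eigenprojections $p_q$ have infinite rank. We perturb $H_0$ by a bounded operator $W\ge0$ such that $WH_0^{-1}$ is compact. Let $\lambda^+_{0,q}\ge\lambda^+_{1,q}\ge\dots$ be the eigenvalues of $H_0+W$ in $(\Lambda_q,\Lambda_{q+1})$, and let $\lambda^-_{0,q}\le\lambda^-_{1,q}\le\dots$ be those of $H_0-W$ in $(\Lambda_{q-1},\Lambda_q)$. Here $\Lambda_{-1}:=-\infty$, and multiplicities are counted.

C\'ardenas, Raikov and Tejeda \cite{CRT} introduced a class of pseudo-differential potentials $W$ for which $p_qWp_q$ is unitarily equivalent to $p_r\zeta p_r$, with some $r\in\Z_+$ and some function $\zeta\ge0$. For a local potential one takes $r=q$ and $\zeta=W$. Suppose that $\zeta$ is continuous, is positive in a bounded Lipschitz domain $\Omega$, and vanishes elsewhere. Then \cite[Theorem 5.2]{CRT} states that
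\begin{equation}\label{old}
\ln\big(\pm(\lambda^\pm_{k,q}-\Lambda_q)\big)=-k\ln k+(1+\ln\varrho)k+o(k),\qquad \varrho:=\frac{b\,\gC^2}{2},
\end{equation}
as $k\to\infty$, where $\gC$ is the logarithmic capacity of $\overline\Omega$. The related results known to us are as follows.
\begin{itemize}
\item For {\em local potentials}, the first term of \eqref{old} is due to \cite{RW,MR}, and the second to Filonov and Pushnitski \cite{FP}. The latter authors also found a link with orthogonal polynomials, at the level of $k$th roots.
\item The method of \cite{FP} comes from Parfenov's work \cite{Pa} on {\em widths of classes of entire functions} in the uniform metric. That work contains logarithmic asymptotics, weak asymptotics under further conditions, and an example of strong asymptotics.
\item For {\em obstacles, $\delta$-potentials and Dirac operators}, counterparts of \eqref{old} were obtained in \cite{PR,BEHL,BM}, with the same precision.
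\end{itemize}

Formula \eqref{old} leaves a factor $e^{o(k)}$ undetermined, and the aim of this article is to find it. We describe the results informally here; the statements are in Subsection \ref{ss51}. Identify $(x,y)$ with $z=x+iy$, and let $\Omega$ be simply connected. Assume that $\zeta\sim h\,{\rm dist}(\cdot,\dO)^\alpha$ near $\dO$, with $\alpha\ge0$ and a continuous $h>0$. Let $\omega$ be the equilibrium measure of $\overline\Omega$, and let $z_\Omega:=\int z\,d\omega$ be its barycentre. By Theorem \ref{th2},
\begin{equation}\label{new}
\pm(\lambda^\pm_{k+\kappa_\pm,q}-\Lambda_q)=A\,k^{2r-\alpha-1}\,\frac{\varrho^k}{k!}\,(1+o(1)),\qquad k\to\infty,
\end{equation}
where
\begin{equation}\label{A}
A:=\frac{\Gamma(\alpha+1)}{r!}\Big(\frac{\gC}{2}\Big)^{\alpha}\varrho^{1-r}\exp\int_\dO\Big(\ln h(z)-\frac b2|z-z_\Omega|^2\Big)d\omega(z).
\end{equation}
If $\|W\|<2b$, this holds with $\kappa_\pm=0$. For larger $W$ there is an integer shift $\kappa_\pm$, which we identify, and a discrete set of coupling constants has to be excluded. Proposition \ref{pex} shows that this exclusion is necessary. Even at the excluded values, $o(k)$ in \eqref{old} improves to $\cO(\ln k)$.

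Behind \eqref{new} stands Theorem \ref{th1}, which expresses the eigenvalues, up to a factor $1+o(1)$, through the norms of orthogonal polynomials. For $r=0$ it requires no regularity of $\zeta$ or of its support. For $r\ge1$ it allows $\zeta$ to vanish at any rate at a Lipschitz boundary, but it needs one hypothesis absent from \cite{CRT}: near the boundary, $\zeta$ must be comparable to a non-decreasing function of the distance. To our knowledge, both theorems are new already for non-radial local potentials at the lowest Landau level.

Here is the plan of the article. In Section \ref{s2} we compute the eigenvalues of Toeplitz operators in Fock-type spaces with relative error $\cO(1/k)$. Section \ref{s3} contains a Szeg\H{o}-type theorem for weighted area measures on Lipschitz domains. In Section \ref{s4} we pass to the operators $p_r\zeta p_r$. The results on $H_0\pm W$ are stated and proved in Section \ref{s5}.

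\section{Toeplitz operators and orthogonal polynomials}\label{s2}

For a compact self-adjoint operator $T$ and $s>0$, let $n_+(s;T)$ be the number of its eigenvalues exceeding $s$. Let $\nu_0(T)\ge\nu_1(T)\ge\dots$ be its positive eigenvalues. We write $dm$ for the area measure, and $c,C$ for positive constants which may change from line to line.

In this section $\mu$ is a finite measure with infinite support contained in $\{|z|\le R\}$. Let $P_n$ be its monic orthogonal polynomial of degree $n$, and set
$$
M_n(\mu):=\int|P_n|^2d\mu=\min\Big\{\int|P|^2d\mu\ \Big|\ P(z)=z^n+\dots\Big\}.
$$
Testing with $zP_n$, we see that
\begin{equation}\label{MM}
M_{n+1}(\mu)\le R^2M_n(\mu).
\end{equation}
Put $\Delta:=\prod_{1\le i<j\le n}(z_i-z_j)$. Then $\int|\Delta|^2d\mu^{\otimes n}=n!\prod_{j<n}M_j(\mu)$. Denote by $\E_n=\E_n^\mu$ the expectation for the probability measure proportional to $|\Delta|^2d\mu^{\otimes n}$. Set
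$$
\Sigma f:=\sum_{i=1}^nf(z_i),\qquad s_j:=\sum_{i=1}^nz_i^j.
$$
By Heine's formula $P_n(z)=\E_n\prod_i(z-z_i)$, the number $\E_ns_1$ is the sum of the zeros of $P_n$.

The points $z_i$ form a determinantal process. Its kernel is that of the orthogonal projection $\Pi_n$ in $L^2(\mu)$ onto the polynomials of degree less than $n$. Hence, for bounded $f$ and $g$, we have the standard identities
\begin{equation}\label{dpp}
\E_n\Sigma f=\Tr\Pi_nf\Pi_n,\qquad \Cov(\Sigma f,\Sigma g)=\Tr\Pi_nf(I-\Pi_n)g\Pi_n,
\end{equation}
where the covariance is bilinear. In particular,
\begin{equation}\label{step}
|\E_{n+1}s_j-\E_ns_j|\le R^j.
\end{equation}
Concentration estimates of the following kind are familiar for such ensembles (cf.\ \cite{BD}).

\begin{lemma}\label{lconc}
{\rm (i)} We have $\E_n|s_2-\E_ns_2|^2\le2R^4$.\\
{\rm (ii)} If $f$ is real and bounded, then $|\E_n^{e^f\mu}s_1-\E_n^\mu s_1|\le R\|f\|_{L^\infty(\mu)}$.\\
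{\rm (iii)} If $|\E_ns_1|\le C_0$, then $\E_ne^{c|s_1|^2}\le C$, with $c,C$ depending only on $R$ and $C_0$.
\end{lemma}

\begin{proof}
The operator $(I-\Pi_n)z^j\Pi_n$ has rank at most $j$ and norm at most $R^j$. By \eqref{dpp},
$$
|\Cov(\Sigma f,s_j)|\le jR^j\|f\|_{L^\infty(\mu)}.
$$
This gives (i). The same bound holds for each measure $e^{tf}\mu$, and $\frac{d}{dt}\E_n^{e^{tf}\mu}s_1$ is the corresponding covariance of $\Sigma f$ and $s_1$. This gives (ii).

Now let $f(z)=\re(\bar uz)$ with $u\in\C$. By (ii),
$$
\frac{d}{dt}\ln\E_ne^{t\re(\bar us_1)}=\re\big(\bar u\,\E_n^{e^{tf}\mu}s_1\big)\le C_0|u|+tR^2|u|^2,\qquad t\ge0.
$$
Thus $\E_ne^{\re(\bar us_1)}\le e^{C_0|u|+R^2|u|^2/2}$. Integrating against $(4\pi c)^{-1}e^{-|u|^2/(4c)}dm(u)$ with $c<1/(2R^2)$, we obtain (iii).
\end{proof}

For $r\in\Z_+$, let $\cF_r$ be the Hilbert space of entire functions $g=\sum g_jz^j$ with
$$
\|g\|^2_{\cF_r}:=\sum_{j\ge0}\gamma_j|g_j|^2<\infty,\qquad \gamma_j:=j!\binom{j+r}{r}^{-1}.
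$$
Thus $\cF_0$ is the Fock space, with $\|g\|_{\cF_0}^2=\pi^{-1}\int|g|^2e^{-|z|^2}dm$. The form $\int|g|^2d\mu$ defines a positive trace-class operator $T_r(\mu)$ in $\cF_r$.

\begin{proposition}\label{pcore}
Given $R,C_0>0$ and $r\in\Z_+$, there exist $C$ and $k_0$, independent of $\mu$, with the following property. If $k\ge k_0$ and $|\E^\mu_ks_1|\le C_0$, then
$$
\Big|\frac{\gamma_k\,\nu_k(T_r(\mu))}{M_k(\mu)}-1\Big|\le\frac Ck.
$$
\end{proposition}

{\em Remark}: We read the eigenvalues off their elementary symmetric functions. This device is used in \cite{BU} for kernel matrices of fixed size. For $r=0$, the series in \eqref{En} below is the character expansion of the Harish-Chandra--Itzykson--Zuber integral \cite{IZ}.

\begin{proof}
All constants below depend only on $R$, $C_0$ and $r$. Write $\nu_j=\nu_j(T_r(\mu))$ and
$$
\prod_{j\ge0}(1+t\nu_j)=\sum_{n\ge0}E_nt^n.
$$

{\em Step 1: a formula for $E_n$.} The number $E_n$ is the sum of the principal $n\times n$ minors of $T_r(\mu)$ in the basis $z^j/\sqrt{\gamma_j}$. By Andr\'eief's identity,
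$$
E_n=\sum_{j_1>\dots>j_n\ge0}\frac{1}{n!\,\gamma_{j_1}\cdots\gamma_{j_n}}\int\big|\det(z_i^{j_l})_{i,l=1}^n\big|^2d\mu^{\otimes n}.
$$
Write $j_l=\lambda_l+n-l$, where $\lambda$ is a partition with at most $n$ parts. The determinant equals $\Delta S_\lambda$, where $S_\lambda$ is the Schur polynomial. With $u_j:=\gamma_j/\gamma_{j-1}=j^2/(j+r)$, we get
\begin{equation}\label{En}
E_n=\Theta_n\prod_{j<n}\frac{M_j(\mu)}{\gamma_j},\qquad\Theta_n:=\E_n\sum_\lambda\frac{|S_\lambda|^2}{U_\lambda},\qquad U_\lambda:=\prod_{l=1}^n\prod_{i=1}^{\lambda_l}u_{n-l+i}.
\end{equation}

{\em Step 2: replacing $U_\lambda$ by $n^{|\lambda|}$.} Put $N:=|\lambda|$ and $\theta_0:=3(r+1)$. We claim that
\begin{equation}\label{U}
|n^N/U_\lambda-1|\le C\theta_0^N/n.
\end{equation}
Each of the $N$ factors of $U_\lambda$ differs from $n$ by at most $N+r$. So if $N(N+r)\le n/2$, the left-hand side is at most $CN(N+r)/n$.

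In the opposite case we use $u_j\ge j/(r+1)$. A column of $\lambda$ of length $p\le n$ contributes to $U_\lambda$ at least
$$
(r+1)^{-p}\,n(n-1)\cdots(n-p+1)\ge(r+1)^{-p}(n!)^{p/n}\ge\Big(\frac{n}{e(r+1)}\Big)^p.
$$
Hence the left-hand side of \eqref{U} is at most $(e(r+1))^N\le2N(N+r)(e(r+1))^N/n$. Since $e<3$, \eqref{U} follows in both cases.

{\em Step 3: evaluation of $\Theta_n$.} Let $k-1\le n\le k+2$ and $\theta\in\{1,\theta_0\}$. The Cauchy identity \cite[I.(4.3)]{Mac} reads
$$
\sum_\lambda t^{|\lambda|}|S_\lambda|^2=\prod_{i,l}(1-tz_i\bar z_l)^{-1}=\exp\sum_{j\ge1}\frac{t^j|s_j|^2}{j},\qquad0\le tR^2<1.
$$
Since $|s_j|\le nR^j$, it implies, uniformly in $z_1,\dots,z_n$,
$$
\sum_\lambda(\theta/n)^{|\lambda|}|S_\lambda|^2=\exp\Big(\frac{\theta|s_1|^2}{n}+\frac{\theta^2|s_2|^2}{2n^2}+\cO(1/n)\Big).
$$
By \eqref{step}, $|\E_ns_1|\le C_0+2R$. Lemma \ref{lconc}(iii) and Jensen's inequality then give $1\le\E_ne^{\theta|s_1|^2/n}\le C^{\theta/(cn)}=1+\cO(1/n)$. Further, $|s_2|/n\le R^2$, while Lemma \ref{lconc}(i) and \eqref{step} give $\E_n|s_2/n-\E_ks_2/k|=\cO(1/k)$. Therefore
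$$
\E_n\sum_\lambda(\theta/n)^{|\lambda|}|S_\lambda|^2=\exp\Big(\frac{\theta^2|\E_ks_2|^2}{2k^2}\Big)+\cO(1/k).
$$
We use this with $\theta=1$ for the main term, and with $\theta=\theta_0$ for the error \eqref{U}. It follows that
$$
\Theta_n=\exp\Big(\frac{|\E_ks_2|^2}{2k^2}\Big)+\cO(1/k),\qquad k-1\le n\le k+2.
$$
The main term does not depend on $n$. Hence
\begin{equation}\label{rho}
\rho_n:=\frac{E_{n+1}}{E_n}=\frac{M_n(\mu)}{\gamma_n}\,(1+\cO(1/k)),\qquad n=k-1,\,k,\,k+1.
\end{equation}

{\em Step 4: locating $\nu_k$.} By \eqref{MM} and \eqref{rho}, both $\rho_k/\rho_{k-1}$ and $\rho_{k+1}/\rho_k$ are at most $\eps:=C/k$. We may assume that $13\eps\le1/2$. By Newton's inequalities $E_n^2\ge E_{n-1}E_{n+1}$, the whole sequence $\rho_n$ is non-increasing.

Let $|t|=(1\pm13\eps)/\rho_k$ and $b_n:=E_n|t|^n$. Then $b_{n+1}\le2\eps b_n$ for $n\ge k+1$, and $b_{n-1}\le2\eps b_n$ for $1\le n\le k$. Consequently,
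$$
\sum_{n\ne k,k+1}b_n\le\frac{2\eps}{1-2\eps}(b_k+b_{k+1})\le12\eps b_k<13\eps b_k=|b_{k+1}-b_k|.
$$
By Rouch\'e's theorem, $\sum E_nt^n$ has $k$ zeros inside the smaller circle and $k+1$ zeros inside the larger one. Its zeros are the numbers $-1/\nu_j$, so $|\rho_k/\nu_k-1|\le13\eps$. Together with \eqref{rho}, this proves the proposition.
\end{proof}

\section{Extremal polynomials on Lipschitz domains}\label{s3}

By a {\em weight} we mean a bounded, compactly supported Borel function $w\ge0$ with $\int w\,dm>0$. We write $M_k(w):=M_k(w\,dm)$. We denote by $a_k(w):=k^{-1}\E_k^{w\,dm}s_1$ the arithmetic mean of the zeros of the $k$th orthogonal polynomial.

From now on, $\Omega$ is a bounded simply connected Lipschitz domain, and $d(z):={\rm dist}(z,\dO)$. The symbols $\gC$, $\omega$ and $z_\Omega$ have the same meaning as in Section \ref{s1}. We use two conditions on a weight $w$. Each of them includes the requirement that $w=0$ outside $\overline\Omega$.
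\begin{itemize}
\item[$\cM$:] There is a non-decreasing $\chi:(0,\infty)\to(0,\infty)$ such that $c\chi(d)\le w\le C\chi(d)$ at the points of $\Omega$ where $d$ is small enough.
\item[$\cP_\alpha$:] There is a positive $h\in C(\overline\Omega)$ such that $w=(h+o(1))d^\alpha$ in $\Omega$, uniformly as $d\to0$. Here $\alpha\ge0$.
\end{itemize}
Clearly $\cP_\alpha$ implies $\cM$. Neither condition restricts $w$ away from $\dO$, so the support may have holes.

\begin{proposition}\label{pszego}
Let $w$ satisfy $\cP_\alpha$, and put $c_\alpha:=2^{-\alpha}\pi\Gamma(\alpha+1)$. Then
\begin{equation}\label{szego}
\lim_{k\to\infty}k^{\alpha+1}\gC^{-2k}M_k(w)=c_\alpha\,\gC^{\alpha+2}\exp\int\ln h\,d\omega.
\end{equation}
\end{proposition}

{\em Remark}: For smooth boundaries, asymptotics of this type go back to Carleman and Suetin (see \cite{Su}, and \cite{Hu} for recent work). The case $w=1$ on domains with corners is treated in \cite{St}. We do not know a reference covering \eqref{szego}, so we prove it. The two starting points are classical: derivatives of Faber polynomials for the upper bound, and Szeg\H{o}'s use of Jensen's inequality for the lower bound.

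\medskip

We first list the standard facts which will be needed. Let $ds$ be the arc length on $\dO$, and let $\tau$ be the positively oriented unit tangent. Let $\Phi(z)=z/\gC+\cO(1)$ map $\C\setminus\overline\Omega$ conformally onto $\{|u|>1\}$, and put $\Psi:=\Phi^{-1}$.

(a) The function $\Psi'$ is an outer function of the Hardy class $H^1$ of the exterior disc. On $\dO$ the map $\Phi$ is absolutely continuous. Almost everywhere there, $\sigma:=|\Phi'|\in(0,\infty)$ and $\Phi'/\Phi=i\sigma/\tau$ (see \cite[Chapters 6, 7]{Po}). In particular,
\begin{equation}\label{ent}
d\omega=\frac{\sigma\,ds}{2\pi},\qquad\int\ln\sigma\,d\omega=-\ln\gC.
\end{equation}

(b) We have $\sigma\in L^2(ds)$ (see \cite{Da,Ke}). In view of (a), this means that $1/\Psi'\in H^1$.

(c) Call $X\in C_0^\infty(\C;\C)$ {\em transversal} if its inward normal component $v:=\im(X/\tau)$ satisfies $v\ge c>0$ a.e.\ on $\dO$. Such fields exist. Put $\phi_t(\xi):=\xi+tX(\xi)$. For small $t_0$, the map $(\xi,t)\mapsto\phi_t(\xi)$ is bi-Lipschitz from $\dO\times(0,t_0)$ onto a subset of $\Omega$ which contains all points of $\Omega$ with small $d$. Moreover, $ct\le d(\phi_t(\xi))\le Ct$, and the curves $\phi_t(\dO)$ bound Lipschitz domains (see \cite[Section 4]{HMT}). The Jacobian of this map is $j(\xi,t)=v(\xi)+\cO(t)$. At almost every $\xi$ there is a tangent, and there $d(\phi_t(\xi))/t\to v(\xi)$ as $t\downarrow0$.

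\begin{lemma}\label{lfaber}
Let $m\ge1$ be an integer. Let $G$ be holomorphic outside $\overline\Omega$, with $G(\infty)\ne0$ and $|G|\le L\min(1,|\Phi'|^{-m-1})$ for some $L$. Let $F_n$ be the polynomial part of $G\Phi^n$ at infinity. Then, for large $n$,
\begin{equation}\label{dom}
n^{-m}|F_n^{(m)}(z)|\le C(1+nd(z))^{-m},\qquad z\in\Omega.
\end{equation}
Moreover, if $X$ is transversal, then for a.e.\ $\xi\in\dO$ and every $t>0$,
\begin{equation}\label{blow}
\lim_{n\to\infty}n^{-m}|F_n^{(m)}(\phi_{t/n}(\xi))|=|G(\xi)|\,\sigma(\xi)^me^{-t\sigma(\xi)v(\xi)}.
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\Omega$ we have
\begin{equation}\label{cauchy}
F_n^{(m)}(z)=\frac{m!}{2\pi i}\oint\frac{G(\eta)\Phi(\eta)^n}{(\eta-z)^{m+1}}\,d\eta.
\end{equation}
The contour may be any level curve of $|\Phi|$. Since $\Psi'\in H^1$, it may also be $\dO$.

Take first the curve $\Gamma_n:=\{|\Phi|=1+1/n\}$, on which $|\Phi^n|\le e$. For $\eta\in\Gamma_n$, Koebe's one-quarter theorem gives $|\Phi'(\eta)|^{-1}\le4n|\eta-z|$. Hence
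$$
|G(\eta)|\,|\eta-z|^{-m-1}\le L\min(|\eta-z|^{-1},4n)^{m+1}\le C(|\eta-z|+1/n)^{-m-1}.
$$
By the interior cone property there is $z'\in\Omega$ with $|z'-z|\le C/n$ and $d(z')\ge\max(d(z),1/n)$. Then $|\eta-z'|\le C(|\eta-z|+1/n)$, and therefore
$$
|F_n^{(m)}(z)|\le C\int_{\Gamma_n}\frac{|d\eta|}{|\eta-z'|^{m+1}}\le C\int_\dO\frac{|d\eta|}{|\eta-z'|^{m+1}}\le Cd(z')^{-m}.
$$
The second inequality is the monotonicity of the integral means of the $H^1$ function $\Psi'(\Psi-z')^{-m-1}$. The third holds because the length of $\dO$ inside any disc is at most a constant times its radius. This proves \eqref{dom}.

Now integrate over $\dO$, parametrized by arc length as $\eta(s)$, $|s|\le|\dO|/2$, with $\eta(0)=\xi$. Let $\xi$ be a Lebesgue point of $\tau$, $\sigma$ and $G$, with $\sigma(\xi),v(\xi)>0$. Put $z=\phi_{t/n}(\xi)$ and $s=y/n$ in \eqref{cauchy}. Below, $\tau,\sigma,X,G$ in the limits are evaluated at $\xi$. As $n\to\infty$,
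$$
n(\eta(y/n)-z)\to\tau y-tX,\qquad\Phi(\eta(y/n))^n\Phi(\xi)^{-n}\to e^{i\sigma y},
$$
and the bounded functions $(G\tau)(\eta(y/n))$ tend to $G\tau$ locally in measure. Also, $n|\eta(y/n)-z|\ge\max(ct,c|y|-Ct)$, because $\dO$ is a chord-arc curve. By dominated convergence,
$$
\frac{F_n^{(m)}(z)}{n^m\Phi(\xi)^n}\to\frac{m!}{2\pi i}\int_\R\frac{G\,\tau e^{i\sigma y}\,dy}{(\tau y-tX)^{m+1}}=G\,(i\sigma/\tau)^me^{i\sigma tX/\tau}.
$$
The last equality holds since the pole $tX/\tau$ has imaginary part $tv>0$. This yields \eqref{blow}.
\end{proof}

The next lemma contains a one-sided form of Hadamard's variational formula.

\begin{lemma}\label{lhad}
Let $X$ be transversal. Let $\gC_t$ be the capacity of $\phi_t(\dO)$, and let $d\omega_t=\sigma_t\,ds/2\pi$ be the pull-back to $\dO$ of its equilibrium measure. Then, as $t\downarrow0$,
\begin{gather}
\ln\gC_t\ge\ln\gC-t\int v\sigma\,d\omega+\cO(t^2),\label{had}\\
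\int\ln\sigma_t\,d\omega_t=-\ln\gC+\cO(t).\label{ent2}
\end{gather}
If $g_t$ are uniformly bounded and $g_t\to g$ a.e.\ on $\dO$, then $\int g_t\,d\omega_t\to\int g\,d\omega$.
\end{lemma}

\begin{proof}
The number $\ln\gC_t$ is the maximum of $\iint\ln|\phi_t(\xi)-\phi_t(\eta)|$ over the probability measures on $\dO$, and it is attained at $\omega_t$. Uniformly in $\xi\ne\eta$,
\begin{equation}\label{ker}
\ln|\phi_t(\xi)-\phi_t(\eta)|=\ln|\xi-\eta|+t\re\frac{X(\xi)-X(\eta)}{\xi-\eta}+\cO(t^2).
\end{equation}
The function $S(z):=\int(z-\xi)^{-1}d\omega(\xi)$ vanishes in $\Omega$ and equals $\Phi'/\Phi$ outside $\overline\Omega$. Insert $X(\xi)=\pi^{-1}\int\bar\partial X(z)(\xi-z)^{-1}dm(z)$ into the difference quotient. Fubini's theorem applies because $\omega$ has finite logarithmic energy. Using then Stokes' formula, (b) and (a), we find
\begin{align*}
\iint\frac{X(\xi)-X(\eta)}{\xi-\eta}\,d\omega\,d\omega&=-\frac1\pi\int_{\C\setminus\overline\Omega}S^2\,\bar\partial X\,dm=\lim_{p\downarrow1}\frac1{2\pi i}\oint_{|\Phi|=p}XS^2dz\\
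&=\lim_{p\downarrow1}\int_0^{2\pi}\frac{X(\Psi(pe^{i\theta}))}{pe^{i\theta}\Psi'(pe^{i\theta})}\frac{d\theta}{2\pi}=\int\frac{i\sigma X}{\tau}\,d\omega.
\end{align*}
The real part is $-\int v\sigma\,d\omega$. Taking $\omega$ as a trial measure, we get \eqref{had}.

By \eqref{ker}, $\ln\gC_t=\ln\gC+\cO(t)$. Since $\phi_t$ changes the arc length by a factor $1+\cO(t)$, relation \eqref{ent} for the curve $\phi_t(\dO)$ gives \eqref{ent2}.

Finally, \eqref{ker} shows that $\iint\ln|\xi-\eta|\,d\omega_t\,d\omega_t\to\ln\gC$. This functional is weakly upper semicontinuous and $\omega$ is its only maximizer, so $\omega_t\to\omega$ weakly. By \eqref{ent2}, $\int\sigma_t\ln\sigma_t\,ds$ is bounded, so the densities $\sigma_t$ are uniformly integrable. The last assertion now follows from the theorems of Egorov and Lusin.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pszego}]
{\em Upper bound.} Fix an integer $m>(\alpha+1)/2$, and set $U:=\sigma^{2m-\alpha-2}h$ on $\dO$. Let $G$ be an outer function in the exterior of $\Omega$ with boundary modulus $\min(U^{-1/2},L,L\sigma^{-m-1})$. Since $\Phi'$ is outer, $G$ satisfies the hypotheses of Lemma \ref{lfaber}.

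Let $n=k+m$. The polynomial $n^{-m}F_n^{(m)}$ has degree $k$ and leading coefficient $G(\infty)\gC^{-k-m}(1+o(1))$. Consider $n^{\alpha+1}\int|n^{-m}F_n^{(m)}|^2w\,dm$. By \eqref{dom}, the part of $\Omega$ outside the collar described in (c) contributes $\cO(n^{\alpha+1-2m})=o(1)$. In the collar we substitute $z=\phi_{t/n}(\xi)$. The integrand is then at most $Ct^\alpha(1+t)^{-2m}$. By \eqref{blow}, the integral tends to
$$
\int_\dO\int_0^\infty|G|^2\sigma^{2m}e^{-2t\sigma v}h\,(tv)^\alpha v\,dt\,ds=c_\alpha\int|G|^2U\,d\omega\le c_\alpha.
$$
Thus $\limsup k^{\alpha+1}\gC^{-2k}M_k(w)\le c_\alpha\gC^{2m}|G(\infty)|^{-2}$. As $L\to\infty$, monotone convergence and \eqref{ent} give
$$
|G(\infty)|^{-2}\to\exp\int\ln U\,d\omega=\gC^{\alpha+2-2m}\exp\int\ln h\,d\omega.
$$

{\em Lower bound.} Let $X$ be transversal, and put $\beta:=\int v\sigma\,d\omega$. For small $t$, the functions $g_t:=\ln\big(t^{-\alpha}(w\circ\phi_t)\,j(\cdot,t)\big)$ are uniformly bounded. They tend a.e.\ to $g:=\ln(hv^{\alpha+1})$.

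Let $P$ be monic of degree $k$. By Frostman's theorem, $\int\ln|P\circ\phi_t|\,d\omega_t\ge k\ln\gC_t$. Fix $T>0$. Jensen's inequality for the measure $\omega_t$ and Lemma \ref{lhad} give
\begin{align*}
\int_\dO(|P|^2w)\circ\phi_t\;j\,ds&\ge2\pi t^\alpha\,\gC_t^{2k}\exp\int(g_t-\ln\sigma_t)\,d\omega_t\\
&\ge2\pi(1+o(1))\,\gC^{2k+1}\,t^\alpha e^{-2k\beta t}\exp\int g\,d\omega
\end{align*}
as $k\to\infty$, uniformly in $P$ and in $t\in(0,T/k)$. Integrate over $t$, let $k\to\infty$, and then let $T\to\infty$. We obtain
\begin{equation}\label{low}
\liminf_{k\to\infty}k^{\alpha+1}\gC^{-2k}M_k(w)\ge c_\alpha\gC\left(\frac{\exp\int\ln v\,d\omega}{\int v\sigma\,d\omega}\right)^{\alpha+1}\exp\int\ln h\,d\omega.
\end{equation}
We may replace $X$ by $\psi X$, and hence $v$ by $\psi v$, for any smooth $\psi>0$. By bounded a.e.\ approximation, \eqref{low} remains true with $\psi v$ in place of $v$ for every measurable $\psi:\dO\to[1/L,L]$. Let $\psi$ be the truncation of $1/(v\sigma)$ to this interval, and let $L\to\infty$. By (b) and dominated convergence, $\int\psi v\sigma\,d\omega\to1$. By \eqref{ent}, $\int\ln(\psi v)\,d\omega\to\ln\gC$. So the quotient in \eqref{low} tends to $\gC$, which completes the proof.
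\end{proof}

\begin{corollary}\label{ccent}
If $w$ satisfies $\cP_\alpha$, then $a_k(w)\to z_\Omega$ as $k\to\infty$.
\end{corollary}

\begin{proof}
Consider the probability measures $d\eta_k:=|P_k|^2w\,dm/M_k(w)$. For real $f\in C(\overline\Omega)$ and $t\in\R$, we have $\int e^{tf}d\eta_k\ge M_k(e^{tf}w)/M_k(w)$. By \eqref{szego}, every weak limit point $\eta$ satisfies $\int e^{tf}d\eta\ge\exp(t\int f\,d\omega)$, with equality at $t=0$. Differentiating at $t=0$, we get $\eta=\omega$. It remains to note that $a_k(w)=k^{-1}\sum_{j<k}\int z\,d\eta_j$ by \eqref{dpp}.
\end{proof}

\section{Spectral properties of the operators $p_r\zeta p_r$}\label{s4}

We begin with two lemmas on relatively compact changes of quadratic forms. They are variants of classical results of Keldysh and Krein (cf.\ \cite[Chapter V, \S11]{GK}), with the uniformity which we need.

\begin{lemma}\label{lehr}
Let $B\ge0$ be a bounded operator, and let $Q$ be the orthogonal projection onto $\Ker B$. Let $K$ range over a norm-compact set of compact self-adjoint operators. Then for each $\eta>0$ there is $C_\eta$, independent of $K$, such that
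$$
\pm(K-QKQ)\le\eta I+C_\eta B.
$$
\end{lemma}

\begin{proof}
By passing to a finite net, it suffices to treat one $K$. Let $Q_\delta$ be the spectral projection of $B$ for $[0,\delta]$. Since $K$ is compact, $\|Q_\delta KQ_\delta-QKQ\|\le\eta/2$ for small $\delta>0$. Moreover,
$$
|\langle(K-Q_\delta KQ_\delta)u,u\rangle|\le2\|K\|\,\|u\|\,\|(I-Q_\delta)u\|\le2\delta^{-1/2}\|K\|\,\|u\|\,\|B^{1/2}u\|.
$$
The right-hand side is at most $\frac\eta2\|u\|^2+C_\eta\langle Bu,u\rangle$.
\end{proof}

\begin{lemma}\label{lkrein}
Let $J:\cX_1\to\cX_2$ be a compact injective operator with dense range between infinite-dimensional Hilbert spaces. For $i=1,2$, let $G_i(a)$ be positive invertible operators in $\cX_i$ such that $G_i(a)-I$ is compact. Assume that they depend norm-continuously on a parameter $a$ from a compact set. Let $\nu_0(a)\ge\nu_1(a)\ge\dots$ be the max-min values of the quotient
$$
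\langle G_2(a)Jf,Jf\rangle/\langle G_1(a)f,f\rangle.
$$
Then $\nu_k(a)/\nu_k(J^*J)\to1$ as $k\to\infty$, uniformly in $a$.
\end{lemma}

\begin{proof}
Put $T_a:=J^*G_2(a)J$, so that $cJ^*J\le T_a\le CJ^*J$. Lemma \ref{lehr} with $B=J^*J$ and $Q=0$ gives $\pm(G_1(a)-I)\le\eta I+C_\eta T_a$. Hence, for $s>0$,
$$
(1-C_\eta s)T_a-(1+\eta)sI\le T_a-sG_1(a)\le(1+C_\eta s)T_a-(1-\eta)sI.
$$
Given $\eps\in(0,1)$, the number of the $\nu_k(a)$ exceeding $s$ therefore lies between $n_+((1+\eps)s;T_a)$ and $n_+((1-\eps)s;T_a)$, for all $a$ and all $s<s_0(\eps)$. Thus $\nu_k(a)/\nu_k(T_a)\to1$ uniformly.

The numbers $\nu_k(T_a)=\nu_k(G_2(a)^{1/2}JJ^*G_2(a)^{1/2})$ are the max-min values of $\|J^*u\|^2/\langle G_2(a)^{-1}u,u\rangle$. The same argument, applied to $J^*$, gives $\nu_k(T_a)/\nu_k(JJ^*)\to1$ uniformly.
\end{proof}

For a weight $\zeta$ and $k\ge1$, set
\begin{equation}\label{mk}
\gm_k(\zeta):=\frac{(b/2)^{k+1}}{\pi\,k!}\,M_k\big(\zeta\,e^{-b|z-a_k(\zeta)|^2/2}\big).
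\end{equation}

\begin{proposition}\label{ptoep}
{\rm (i)} For every weight $\zeta$ we have, as $k\to\infty$,
$$
\nu_k(p_0\zeta p_0)=\gm_k(\zeta)\,(1+\cO(1/k)).
$$
The estimate is uniform over all weights supported in a given disc.\\
{\rm (ii)} If $r\ge1$ and $\zeta$ satisfies $\cM$, then
$$
\nu_k(p_r\zeta p_r)=\binom kr\gm_{k-r}(\zeta)\,(1+o(1)).
$$
\end{proposition}

{\em Remark}: Part (i) sharpens \cite[Lemma 1]{FP}, where the error factor is $e^{o(k)}$. In part (ii) we control lower-order derivatives by a compact embedding. This idea is taken from \cite{FP}; a weighted version appears in \cite{BM}.

\begin{proof}
By the scaling $z\mapsto\sqrt{b/2}\,z$ we may assume that $b=2$. Then the map $f\mapsto(\pi r!)^{-1/2}e^{-|z|^2/2}(\partial-\bar z)^rf$ is unitary from $\cF_0$ onto $\Ran p_r$ (see \cite[Section 3]{CRT}). It carries $p_r\zeta p_r$ to the operator in $\cF_0$ with quadratic form
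$$
\|(\partial-\bar z)^rf\|_\zeta^2,\qquad\text{where}\quad\|u\|_\zeta^2:=\frac1{\pi r!}\int|u|^2e^{-|z|^2}\zeta\,dm.
$$
Let $\zeta$ be supported in $\{|z|\le R_0\}$. For $|a|\le R_0$ put
$$
(V_af)(z):=e^{-\bar az-|a|^2/2}f(z+a),\qquad d\mu_a(z):=\pi^{-1}e^{-|z|^2}\zeta(z+a)\,dm(z).
$$
The operators $V_a$ are unitary in $\cF_0$. For $g:=(V_af)^{(r)}/\sqrt{r!}$, a direct computation gives
\begin{equation}\label{fg}
\int|g|^2d\mu_a=\|(\partial-\bar a)^rf\|_\zeta^2,\qquad\|g\|^2_{\cF_r}=\|f\|^2_{\cF_0}-\sum_{j<r}\frac{|(V_af)^{(j)}(0)|^2}{j!}.
\end{equation}

Write $a_k=a_k(\zeta)$; then $|a_k|\le R_0$. For the measure $\zeta(\cdot+a_k)\,dm$ we have $\E_ks_1=0$. By Lemma \ref{lconc}(ii), $|\E_ks_1|\le(2R_0)^3$ for the measure $\mu_{a_k}$. Proposition \ref{pcore} now yields
\begin{equation}\label{model}
\nu_k(T_r(\mu_{a_k}))=\binom{k+r}{r}\gm_k(\zeta)\,(1+\cO(1/k)).
\end{equation}
For $r=0$, \eqref{fg} shows that $T_0(\mu_a)$ is unitarily equivalent to $p_0\zeta p_0$ for every $a$. This proves (i).

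Let now $r\ge1$, and assume $\cM$. We need two estimates for functions $f$ holomorphic in $\Omega$. First,
\begin{equation}\label{loc}
\sup_Z|f|\le C_Z\|f\|_\zeta\qquad\text{for each compact }Z\subset\Omega.
\end{equation}
For $Z=\{z\in\Omega\,|\,d(z)=\delta\}$ with small $\delta$ this follows from the mean value inequality. The general case follows by the maximum principle. Second, for each $\eta>0$ there is a compact $Z\subset\Omega$ such that
\begin{equation}\label{poinc}
\|f\|_\zeta\le\eta\|f'\|_\zeta+C\sup_Z|f|.
\end{equation}
To see this, cover $\dO$ by finitely many small open discs $D_i$, near each of which $\Omega$ lies above a Lipschitz graph in the direction of a unit vector $e_i$. For $z\in D_i\cap\Omega$ and small $s\ge0$ we have $z+se_i\in\Omega$ and $d(z+se_i)\ge\max(d(z),cs)$. By $\cM$, it follows that $\zeta(z)\le C\zeta(z+se_i)$. Apply Minkowski's inequality on each $D_i\cap\Omega$ to
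$$
f(z)=f(z+\delta e_i)-e_i\int_0^\delta f'(z+se_i)\,ds.
$$
Since $\Omega\setminus\bigcup D_i$ is compact, we get \eqref{poinc} with $\eta=C\delta$.

Fix $z_0\in\Omega$ and set $\ell(f):=(f^{(j)}(z_0))_{j<r}\in\C^r$. By \eqref{loc}, the functions holomorphic in $\Omega$ with
\begin{equation}\label{norm}
|\ell(f)|^2+\|f^{(r)}\|_\zeta^2<\infty
\end{equation}
form a Hilbert space whose bounded sets are normal families. Let $\cX$ be the closure of $\cF_0$ in this space. By Montel's theorem and \eqref{poinc}, the maps $f\mapsto f^{(j)}$ are compact from $\cX$ to $L^2(\zeta\,dm)$, successively for $j=r-1,\dots,0$. Hence the forms
$$
\mathfrak t[f]:=\|(\partial-\bar z)^rf\|_\zeta^2,\qquad\mathfrak t_a[f]:=|\ell(f)|^2+\|(\partial-\bar a)^rf\|_\zeta^2
$$
differ from \eqref{norm} by compact forms on $\cX$, and $\mathfrak t_a$ is norm-continuous in $a$.

Both forms vanish only at $f=0$. For $\mathfrak t_a$ this is the uniqueness theorem for a linear differential equation. If $\mathfrak t[f]=0$, then $(\partial-\bar z)^rf=0$ on an open set, and applying $\bar\partial^r$ we get $f=0$. By the Fredholm alternative, both forms define equivalent norms on $\cX$. We equip $\cX$ with the norm $\mathfrak t^{1/2}$. Then the embedding $J:\cF_0\to\cX$ is compact and injective, has dense range, and $J^*J$ is unitarily equivalent to $p_r\zeta p_r$.

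With $g$ as above, the map $f\mapsto(\ell(f),g)$ is an isomorphism of $\cF_0$ onto $\C^r\oplus\cF_r$. Indeed, $f\mapsto g$ is onto, and $\ell$ is bijective on its kernel $\Ker(\partial-\bar a)^r$. By \eqref{fg}, the form $|\ell(f)|^2+\|g\|_{\cF_r}^2$ differs from $\|f\|_{\cF_0}^2$ by a finite-rank form, norm-continuous in $a$. So Lemma \ref{lkrein} applies to the quotient
$$
\frac{\mathfrak t_a[f]}{|\ell(f)|^2+\|g\|^2_{\cF_r}}=\frac{|\ell(f)|^2+\int|g|^2d\mu_a}{|\ell(f)|^2+\|g\|^2_{\cF_r}}.
$$
Its max-min values are the eigenvalues of $I_{\C^r}\oplus T_r(\mu_a)$. We conclude that $\nu_k(T_r(\mu_a))/\nu_{k+r}(p_r\zeta p_r)\to1$, uniformly in $|a|\le R_0$. Taking $a=a_k$ and using \eqref{model}, we obtain (ii).
\end{proof}

\begin{corollary}\label{cexp}
Let $\zeta$ satisfy $\cP_\alpha$, and let $r\in\Z_+$. Then, with $A$ defined in \eqref{A},
$$
\nu_k(p_r\zeta p_r)=A\,k^{2r-\alpha-1}\frac{\varrho^k}{k!}\,(1+o(1)),\qquad k\to\infty.
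$$
\end{corollary}

\begin{proof}
By Corollary \ref{ccent}, replacing $a_k(\zeta)$ by $z_\Omega$ in \eqref{mk} changes the weight, and hence $M_k$, by a factor $1+o(1)$. Proposition \ref{pszego} then gives
$$
\gm_k(\zeta)=(1+o(1))\,\Gamma(\alpha+1)\Big(\frac\gC2\Big)^\alpha\frac{\varrho^{k+1}}{k^{\alpha+1}k!}\exp\int\Big(\ln h-\frac b2|z-z_\Omega|^2\Big)d\omega.
$$
It remains to apply Proposition \ref{ptoep} and the relation $\binom kr/(k-r)!\sim k^{2r}/(r!\,k!)$.
\end{proof}

\section{Eigenvalue distribution for the operators $H_0\pm W$}\label{s5}

\subsection{Main results}\label{ss51}

Fix $q,r\in\Z_+$. We work under two assumptions.

\medskip
${\bf H_1}$: The operator $W\ge0$ is bounded in $L^2(\R^2)$, and $WH_0^{-1}$ is compact.

\medskip
${\bf H_{2,q,r}}$: There is a weight $\zeta$ such that $p_qWp_q$, acting in $\Ran p_q$, is unitarily equivalent to $p_r\zeta p_r$, acting in $\Ran p_r$.

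\medskip
For compactly supported $\zeta\ne0$, these follow from the assumptions with the same names in \cite{CRT}, by Corollaries 3.7--3.9 there. They also hold, with $r=q$, when $W$ is the multiplication by a weight $\zeta$.

Two integers enter the statements. Let $L_\pm$ be the length of the gap containing the $\lambda_{k,q}^\pm$. Thus $L_\pm=2b$, except that $L_-=\infty$ if $q=0$. Put
\begin{gather*}
B:=W^{1/2}p_qW^{1/2},\qquad K:=\sum_{j\ne q}\frac{W^{1/2}p_jW^{1/2}}{\Lambda_j-\Lambda_q},\\
Y_\pm(\lambda):=W^{1/2}\big(\lambda\mp(H_0-\Lambda_q)\big)^{-1}W^{1/2},\qquad0<\lambda<L_\pm.
\end{gather*}
By ${\bf H_1}$, each $p_jWp_j$ is compact. Hence so is each $W^{1/2}p_j$, and so are $B$, $K$ and $Y_\pm(\lambda)$. Let $Q$ be the orthogonal projection onto $\Ker B$, and define
\begin{gather*}
\delta_\pm:=\dim\Ker(I\pm QKQ),\\
\kappa_\pm:=n_+(1;\mp QKQ)-\lim_{\lambda\uparrow L_\pm}n_+(1;Y_\pm(\lambda)).
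\end{gather*}
The limit exists because $Y_\pm$ is non-increasing. Proposition \ref{pex} below shows that $\delta_\pm=0$ is the generic case.

\begin{theorem}\label{th1}
Assume ${\bf H_1}$ and ${\bf H_{2,q,r}}$. If $r\ge1$, assume also that $\zeta$ satisfies $\cM$. Then the sequences $\lambda^\pm_{k,q}$ are infinite. If $\delta_\pm=0$, then
$$
\pm(\lambda^\pm_{k+\kappa_\pm,q}-\Lambda_q)=\binom kr\gm_{k-r}(\zeta)\,(1+o(1)),\qquad k\to\infty,
$$
where $\gm_k(\zeta)$ is defined in \eqref{mk}.
\end{theorem}

\begin{theorem}\label{th2}
Assume ${\bf H_1}$ and ${\bf H_{2,q,r}}$. Let $\zeta$ satisfy $\cP_\alpha$, $\alpha\ge0$, in a bounded simply connected Lipschitz domain $\Omega$. Let $\varrho=b\gC^2/2$, and let $A$ be given by \eqref{A}.\\
{\rm (i)} If $\delta_\pm=0$, then \eqref{new} holds. Equivalently, as $k\to\infty$,
\begin{multline}\label{four}
\ln\big(\pm(\lambda^\pm_{k,q}-\Lambda_q)\big)=-k\ln k+(1+\ln\varrho)k\\
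+\Big(2r-\alpha+\kappa_\pm-\frac32\Big)\ln k+\ln\frac{A\varrho^{-\kappa_\pm}}{\sqrt{2\pi}}+o(1).
\end{multline}
{\rm (ii)} For any value of $\delta_\pm$,
$$
\ln\big(\pm(\lambda^\pm_{k,q}-\Lambda_q)\big)=-k\ln k+(1+\ln\varrho)k+\cO(\ln k),\qquad k\to\infty.
$$
\end{theorem}

{\em Remarks}: (i) Let $W$ be the local potential equal to a constant $h\in(0,2b)$ on an ellipse with semi-axes $l_1,l_2$, and to zero elsewhere. Then $\varrho=b(l_1+l_2)^2/8$, the variance of $\omega$ is $(l_1^2+l_2^2)/2$, and
$$
\pm(\lambda^\pm_{k,q}-\Lambda_q)=h\,e^{-b(l_1^2+l_2^2)/4}\,\frac{k^{2q-1}\varrho^{k-q+1}}{q!\,k!}\,(1+o(1)).
$$
So \eqref{new} distinguishes ellipses of equal capacity, which \eqref{old} does not.

(ii) An explicit refinement of \eqref{old} has to use information on $\zeta$ near $\dO$. Indeed, let $r=0$, let $\Omega$ be the unit disc, and let $\eps_k\downarrow0$ be arbitrary. The function $\inf_{k\ge0}|z|^{-2k}e^{-k\eps_k}$ is positive and non-increasing in $|z|\in[0,1)$. So it has a minorant $\zeta\in C(\R^2)$ which is positive in $\Omega$ and zero elsewhere. Then $M_k(\zeta)\le\pi e^{-k\eps_k}$. By Theorem \ref{th1}, the remainder $o(k)$ in \eqref{old} admits no better general bound under the hypotheses of \cite{CRT}.

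\begin{proposition}\label{pex}
{\rm (i)} Assume ${\bf H_1}$. If $\|W\|<2b$, then $\delta_\pm=\kappa_\pm=0$. If $q=0$, then $\delta_+=0$ whatever the norm of $W$.\\
{\rm (ii)} Assume ${\bf H_1}$. The numbers $t>0$ such that $\delta_\pm\ne0$ for the potential $tW$ have no finite accumulation point.\\
{\rm (iii)} Let $\zeta=(1-|z|^2)_+$ and $\theta\in(0,1)$. There is an operator $W\ge0$ with Weyl symbol in the Schwartz class such that $p_0Wp_0=p_0\zeta p_0$ and
$$
\Lambda_0-\lambda^-_{k+1,0}=\theta\,\nu_k(p_0\zeta p_0)\,(1+o(1)),\qquad k\to\infty.
$$
For this $W$, relation \eqref{new} with $q=r=0$ fails for every choice of the integer $\kappa_-$.
\end{proposition}

\subsection{Proofs of Theorems \ref{th1} and \ref{th2}}

\subsubsection{An auxiliary result}
The usual reduction to a Toeplitz operator (see \cite{RW} and \cite[Proposition 5.5]{CRT}) loses an unspecified number of indices. Each lost index costs a factor of order $k$ or more, so we need an exact count.

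\begin{proposition}\label{pbs}
Assume ${\bf H_1}$, and let $p_qWp_q$ have infinite rank. Put $\nu_k:=\nu_k(p_qWp_q)$. Then the sequences $\lambda^\pm_{k,q}$ are infinite, and for each $\eps\in(0,1)$ and all sufficiently large $k$,
\begin{equation}\label{bs}
\frac{\nu_k}{1+\eps}\le\pm(\lambda^\pm_{k+\kappa_\pm,q}-\Lambda_q)\le\frac{\nu_{k-\delta_\pm}}{1-\eps}.
\end{equation}
\end{proposition}

\begin{proof}
By the Birman--Schwinger principle, the multiplicity of $\Lambda_q\pm\lambda$ as an eigenvalue of $H_0\pm W$ equals $\dim\Ker(Y_\pm(\lambda)-I)$. For $\lambda_1<\lambda_2$ in $(0,L_\pm)$, the form of $Y_\pm(\lambda_1)-Y_\pm(\lambda_2)$ is strictly positive on the non-zero vectors of $(\Ker W)^\perp$. Hence the positive eigenvalues of $Y_\pm(\lambda)$ are continuous and strictly decreasing in $\lambda$. Counting their passages through $1$, we find that
\begin{equation}\label{count}
N_\pm(\lambda):=\#\{k\,|\,\pm(\lambda^\pm_{k,q}-\Lambda_q)>\lambda\}=n_+(1;Y_\pm(\lambda))-\lim_{\lambda'\uparrow L_\pm}n_+(1;Y_\pm(\lambda')).
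\end{equation}
As $\lambda\downarrow0$, we have $Y_\pm(\lambda)=\lambda^{-1}B\mp K+\cO(\lambda)$ in norm. By Lemma \ref{lehr}, for any $\eta>0$ and all small $\lambda$,
$$
(\lambda^{-1}-C_\eta)B\mp QKQ-2\eta I\le Y_\pm(\lambda)\le(\lambda^{-1}+C_\eta)B\mp QKQ+2\eta I.
$$
The operators $B$ and $QKQ$ act in mutually orthogonal subspaces, so their counting functions add. Choose $\eta<\eps/2$ so small that
\begin{align*}
n_+(1+2\eta;\mp QKQ)&=n_+(1;\mp QKQ),\\
n_+(1-2\eta;\mp QKQ)&=n_+(1;\mp QKQ)+\delta_\pm.
\end{align*}
Then \eqref{count} gives, for small $\lambda$,
$$
n_+((1+\eps)\lambda;B)+\kappa_\pm\le N_\pm(\lambda)\le n_+((1-\eps)\lambda;B)+\kappa_\pm+\delta_\pm.
$$
The positive eigenvalues of $B$ are the $\nu_k$, so $N_\pm(\lambda)\to\infty$ as $\lambda\downarrow0$. Letting $\lambda\uparrow\nu_k/(1+\eps)$ in the first inequality, and putting $\lambda=\nu_{k-\delta_\pm}/(1-\eps)$ in the second, we get \eqref{bs}.
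\end{proof}

\subsubsection{Proof of Theorem \ref{th1}}
By ${\bf H_{2,q,r}}$, we have $\nu_k(p_qWp_q)=\nu_k(p_r\zeta p_r)$. Proposition \ref{ptoep} shows that this sequence is infinite and gives its asymptotics. The theorem follows from Proposition \ref{pbs}, since $\eps$ is arbitrary. \qed

\subsubsection{Proof of Theorem \ref{th2}}
Insert Corollary \ref{cexp} into \eqref{bs}. If $\delta_\pm=0$, we obtain \eqref{new}. Replacing $k$ by $k-\kappa_\pm$ and using Stirling's formula, we obtain \eqref{four}. In general, a fixed shift of the index changes $\ln\nu_k(p_r\zeta p_r)$ by $\cO(\ln k)$, which proves (ii). \qed

\subsection{Proof of Proposition \ref{pex}}

(i) We have $\|K\|\le\|W\|/(2b)$ and $Y_\pm(\lambda)\le\lambda^{-1}\|W\|\,I$. If $\|W\|<2b$, it follows that $\delta_\pm=0$ and that both terms in the definition of $\kappa_\pm$ vanish. If $q=0$, then $K\ge0$, so $\delta_+=0$.

(ii) Replacing $W$ by $tW$ leaves $Q$ unchanged and multiplies the compact operator $QKQ$ by $t$.

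(iii) The eigenfunctions $e_j$ of $p_0\zeta p_0$ in $\Ran p_0$ are the normalized functions $z^je^{-b|z|^2/4}$. The corresponding eigenvalues $\nu_j=\frac1{j!}\int_0^\infty(1-2t/b)_+t^je^{-t}dt$ decrease strictly, and $\nu_j\le C\nu_{j-1}/j$. Pick a normalized Schwartz function $e\in\Ran p_1$. Define $W\ge0$ by
$$
\langle Wu,u\rangle:=\sum_{j\ge0}\big|\nu_j^{1/2}x_j+\theta^{j/2}y\big|^2+2b|y|^2,\qquad x_j:=\langle u,e_j\rangle,\quad y:=\langle u,e\rangle.
$$
Then $p_0Wp_0=p_0\zeta p_0$. The Schwartz seminorms of $e_j$ grow polynomially in $j$, while $\nu_j$ decays factorially. So the integral kernel of $W$, and hence its Weyl symbol, is a Schwartz function.

The subspace $\Ran p_0\oplus\C e$ reduces $H_0$ and $W$, and $W=0$ on its orthogonal complement. For $\lambda>0$, the equation $(H_0-W)u=(\Lambda_0-\lambda)u$ therefore becomes
$$
(\lambda-\nu_j)x_j=(\theta^j\nu_j)^{1/2}y,\qquad\lambda y=\sum_{j\ge0}\big((\theta^j\nu_j)^{1/2}x_j+\theta^jy\big).
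$$
Since the $\nu_j$ are distinct, a non-zero solution has $y\ne0$. Thus the eigenvalues are simple, and they correspond to the roots of
$$
f(\lambda):=\sum_{j\ge0}\frac{\theta^j}{\lambda-\nu_j}-1.
$$
The function $f$ decreases between its poles. It has one root in $(\nu_0,\infty)$ and one in each interval $(\nu_{k+1},\nu_k)$. The latter root is therefore $\Lambda_0-\lambda^-_{k+1,0}$.

For $1\le i\le k$ we have $\nu_k/\nu_{k-i}\le C^i(k-i)!/k!\le(Ce/k)^i$. Hence, for fixed $s\in(0,1)$, the terms with $j<k$ and the term $-1$ contribute $o(1)$ to $\theta^{-k}\nu_kf(s\nu_k)$. It follows that
$$
\lim_{k\to\infty}\theta^{-k}\nu_kf(s\nu_k)=\frac1{s-1}+\frac{\theta}{(1-\theta)s}.
$$
The limit is positive for $s<\theta$ and negative for $s>\theta$. Thus $(\Lambda_0-\lambda^-_{k+1,0})/\nu_k\to\theta$.

Finally, $\zeta$ satisfies $\cP_1$. By Corollary \ref{cexp}, relation \eqref{new} would mean that $(\Lambda_0-\lambda^-_{k+\kappa_-,0})/\nu_k\to1$. But this quotient tends to $\infty$, $\theta$ or $0$, according as $\kappa_-<1$, $\kappa_-=1$ or $\kappa_->1$. \qed

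\end{document}
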